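\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{introth}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{introdfn}[introth]{Definition}
\newtheorem{introex}[introth]{Example}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\newcommand{\e}{\chi_{\mathrm{top}}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fA}{\mathfrak A}
\def\C{\mathbb C} \def\Q{\mathbb Q} \def\R{\mathbb R}
\def\P{\mathbb P} \def\F{\mathbb F}
\numberwithin{equation}{section}

\begin{document}
\title[Mathieu actions and $K3$ surfaces without real points]{Mathieu actions on Enriques surfaces and $K3$ surfaces without real points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
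Mukai and Ohashi proved that the finite groups with a Mathieu action on a complex Enriques surface are the subgroups of $\fS_6$ whose order is not a multiple of $16$. We give a short proof. All five maximal groups are realized by one construction: we take a $K3$ surface defined by power sums, divide it by complex conjugation, and make the quotient an Enriques surface by hyperk\"ahler rotation. No elliptic fibration, configuration of curves or lattice theory is used.
\end{abstract}
\maketitle

Mukai \cite{Mu} described the finite groups of symplectic automorphisms of $K3$ surfaces in terms of the Mathieu group $M_{23}$. Mukai and Ohashi \cite{MO} found a counterpart for Enriques surfaces, that is, for quotients $S=X/\varepsilon$ of $K3$ surfaces by holomorphic involutions without fixed points. The purpose of this article is to give a simpler proof of their theorem.

An action on $S$ is called {\it semi-symplectic} when it fixes a nonzero section of $2K_S$. The {\it Lefschetz number} $L(g)$ of an automorphism is its trace on the $12$-dimensional space $H^*(S,\Q)$. It is to be compared with the character $\mu$ of $M_{11}\subset M_{12}$ acting on twelve letters:
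\begin{equation}\tag{$\ast$}
\begin{array}{c|cccccccc}
\ord(g)&1&2&3&4&5&6&8&11\\\hline
\mu(g)&12&4&3&4&2&1&2&1
\end{array}
\end{equation}

\begin{introdfn}[\cite{MO}]
A representation of a finite group $G$ in characteristic zero is {\it small Mathieu} if the order and the trace of each $g\in G$ form a column of $(\ast)$. An action of $G$ on $S$ is {\it Mathieu} if it is semi-symplectic and $H^*(S,\Q)$ is a small Mathieu representation.
\end{introdfn}

Such an action is faithful, since only the identity has trace $12$.

\begin{introth}[{\cite[Theorem 2]{MO}}]\label{main}
Let $G$ be a finite group. The following are equivalent.
\begin{enumerate}
\item Some Enriques surface carries a Mathieu action of $G$.
\item $G$ is isomorphic to a subgroup of $\fS_6$, and $16$ does not divide $|G|$.
\end{enumerate}
\end{introth}

The main difficulty is to construct the actions. Our starting point is that $L(g)$ is a topological invariant, so there is no need to write down the complex structure of $S$. If $Y$ is a real $K3$ surface without real points, its quotient by complex conjugation is an Enriques surface for a suitable complex structure. This use of hyperk\"ahler rotation goes back to Hitchin \cite{Hi} and is known in real algebraic geometry as Donaldson's trick; see \cite{DK,Yo}. A finite group of real symplectic automorphisms of $Y$ then acts semi-symplectically on the quotient (Proposition~\ref{rotation}).

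We apply this to four surfaces. Write $p_k=\sum_i x_i^k$. In each example, $W$ is the space of real vectors $x=(x_i)$ satisfying the linear equations, if any. When there is a variable $y$, an element $g$ multiplies it by $\det(g|_W)$.

\begin{introex}\label{exA}
The group $\fA_6$ acts by permutations on
\[Y:\ p_1=p_2=p_3=0\quad\text{in }\P^5.\]
\end{introex}

\begin{introex}\label{exN}
The stabilizer $N_{72}\subset\fS_6$ of the partition $\{\{1,2,3\},\{4,5,6\}\}$ acts on
\[Y:\ x_1+x_2+x_3=x_4+x_5+x_6=p_3=0,\quad y^2+p_2=0\quad\text{in }\P^6.\]
\end{introex}

\begin{introex}\label{exS}
The group $\fS_5$ acts on
\[Y:\ p_1=p_2=0,\quad y^2=-p_4\quad\text{in }\P(1,1,1,1,1,2).\]
\end{introex}

\begin{introex}\label{exB}
The group of signed permutations of $x_1,\dots,x_4$, taken modulo $\pm1$, acts on
\[Y:\ p_2=0,\quad y^2=p_4\quad\text{in }\P(1,1,1,1,2).\]
\end{introex}

None of these surfaces has a real point, because one of its equations is a sum of squares. The first three give Mathieu actions of $\fA_6$, $N_{72}$ and $\fS_5$. The fourth gives Mathieu actions of two subgroups $C_2\times\fA_4$ and $C_2\times C_4$. The rest of the proof is one short application of Sylow's theorems, which also yields the other two characterizations in \cite{MO}.

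\begin{introth}[{\cite[Theorem 7]{MO}}]\label{main2}
Each of the following is equivalent to the conditions of Theorem~\ref{main}.
\begin{enumerate}
\setcounter{enumi}{2}
\item $G$ embeds into $\fA_6$, $N_{72}$, $\fS_5$, $C_2\times\fA_4$ or $C_2\times C_4$.
\item $G$ has a small Mathieu representation $V$ with $\dim V^G\ge3$, a Sylow $2$-subgroup of $G$ embeds into $\fS_6$, and $G\not\simeq Q_{12}$.
\end{enumerate}
\end{introth}

In \cite{MO} the three large groups are treated by three different methods: a configuration of twenty rational curves for $\fS_5$, a Cremona transformation of a space of matrices for $N_{72}$, and ten elliptic fibrations with their Mordell--Weil groups for $\fA_6$. The appendices of \cite{MO} give alternatives resting on lattice theory and the Torelli theorem. Brandhorst and Hofmann \cite{BHo} later classified all finite groups acting on Enriques surfaces by a computer-aided lattice enumeration. Here these tools are replaced by Yau's theorem on Ricci-flat metrics. The price is that we obtain no equations for the Enriques surfaces themselves, and we do not treat the extension to positive characteristic \cite[Theorem 8]{MO}.

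We claim no novelty for the complex surfaces $Y$. Up to coordinates, Examples~\ref{exA} and \ref{exN} are in \cite[(0.4)]{Mu}, Example~\ref{exS} is the model 70d of \cite{BHa}, and Example~\ref{exB} is its analogue for signed permutations. Our contribution is to obtain the Mathieu actions from their real structures, and to shorten the classification. The fixed point arguments of Lemmas~\ref{orders} and \ref{quaternion} and the character argument of Lemma~\ref{characters} are adapted from \cite[\S\S4--6]{MO}, and are proved here in full.

Section~\ref{real} turns the examples into semi-symplectic actions on Enriques surfaces. The Mathieu condition is checked in Sections~\ref{large} and \ref{small}. Section~\ref{groups} contains the group theory, and Section~\ref{proofs} completes the proofs of both theorems.

\medskip
\noindent{\bf Notation and conventions.}
Surfaces are complex. We write $C_n$, $D_n$ and $Q_n$ for the cyclic, dihedral and generalized quaternion (dicyclic) groups of order $n$, and $\fS_n$, $\fA_n$ for the symmetric and alternating groups. The topological Euler number is $\e$. A number is {\it imaginary} if it lies in $\sqrt{-1}\,\R$.

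\section{Enriques surfaces from real $K3$ surfaces}\label{real}

\subsection{Lefschetz numbers}
Let a finite group $G$ act faithfully and semi-symplectically on $S=X/\varepsilon$. The two lifts of $g\in G$ to $X$ preserve the square of the holomorphic $2$-form, and $\varepsilon$ changes the sign of this form. So exactly one lift is symplectic, and we denote it by $g$ again. This defines an action of $G\times\langle\varepsilon\rangle$ on $X$. Fixed loci will always be taken in $X$.

The Lefschetz number of a diffeomorphism of finite order is the Euler number of its fixed locus. Since $H^*(S,\Q)=H^*(X,\Q)^\varepsilon$, we get
\begin{equation}\label{lef}
L(g)=\tfrac12\bigl(\e(\Fix(g))+\e(\Fix(g\varepsilon))\bigr).
\end{equation}
The first term is given by a theorem of Nikulin \cite{Ni} (see also \cite{Mu}): a symplectic automorphism $g\ne1$ of finite order of a $K3$ surface has order at most $8$, and its number of fixed points is as follows.
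\begin{equation}\label{nik}
\begin{array}{c|ccccccc}
\ord(g)&2&3&4&5&6&7&8\\\hline
\#\Fix(g)&8&6&4&4&2&3&2
\end{array}
\end{equation}

\begin{lem}\label{orders}
Every $g\in G$ has order at most $6$. Moreover:
\begin{enumerate}
\item If $g$ has order $3$ or $5$, then $L(g)=3$ or $2$ respectively.
\item If $g$ has order $4$, then $2\le L(g)\le4$.
\item If $g$ has order $6$, then $1\le L(g)\le3$ and $L(g)\equiv L(g^3)\pmod 3$.
\end{enumerate}
In particular, the action is Mathieu if and only if $L(g)=4$ for all $g$ of order $2$ or $4$.
\end{lem}

\begin{proof}
The involution $\varepsilon$ acts freely on $\Fix(g)$, which rules out order $7$. If $g$ had order $8$, then $\varepsilon$ would exchange its two fixed points. The differential of $g$ would have the same eigenvalues $\zeta^{\pm1}$ at both, with $\zeta$ a primitive eighth root of unity. The holomorphic Lefschetz formula would then read $2=2/(2-\zeta-\zeta^{-1})$, which is false.

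Since $\varepsilon$ is free and $(g\varepsilon)^2=g^2$, we have
\begin{equation}\label{incl}
\Fix(g\varepsilon)\subset\Fix(g^2)\setminus\Fix(g).
\end{equation}
By \eqref{nik}, the right side is empty for orders $3,5$ and has four points for orders $4,6$. Now \eqref{lef} gives (1), (2) and the inequalities in (3). The congruence holds for the traces of any integer matrix and its cube. Finally, (3) shows that $L(g^3)=4$ forces $L(g)=1$.
\end{proof}

\subsection{Changing the complex structure}
We use the following standard facts about a $K3$ surface $(Y,I)$; see \cite{Ya} and \cite[Chapter 7, \S3]{Hu}. Each K\"ahler class contains a unique Ricci-flat K\"ahler form $\omega_I$. Each nonzero holomorphic $2$-form, after multiplication by a positive constant, equals $\omega_J+\sqrt{-1}\,\omega_K$, where $\omega_J$ and $\omega_K$ are the K\"ahler forms of the same metric for complex structures $J$ and $K=IJ$. Moreover, $(Y,J)$ is a $K3$ surface with holomorphic $2$-form $\omega_K+\sqrt{-1}\,\omega_I$.

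\begin{prop}\label{rotation}
Let a finite group $G$ act faithfully and symplectically on a projective $K3$ surface $Y$. Let $\varepsilon$ be an anti-holomorphic involution of $Y$ which has no fixed points and commutes with $G$. Then the manifold $Y$ has another structure of $K3$ surface, $X$, for which $\varepsilon$ is holomorphic and $G$ is holomorphic and symplectic. Hence $G$ acts faithfully and semi-symplectically on the Enriques surface $S=X/\varepsilon$.
\end{prop}

\begin{proof}
If $\kappa$ is a K\"ahler form, so is $\sum_{g\in G}g^*(\kappa-\varepsilon^*\kappa)$. Let $\omega_I$ be the Ricci-flat form in the class of this sum. Uniqueness gives $g^*\omega_I=\omega_I$ and $-\varepsilon^*\omega_I=\omega_I$. Thus $G$ and $\varepsilon$ act by isometries.

For a holomorphic $2$-form $\Omega\neq0$ we have $\varepsilon^*\Omega=\lambda\overline\Omega$, and $|\lambda|=1$ since $\varepsilon^2=1$. After rescaling $\Omega$ we may assume that $\lambda=1$ and $\Omega=\omega_J+\sqrt{-1}\,\omega_K$. Then $G$ and $\varepsilon$ preserve both $\omega_J$ and the metric, so they preserve $J$. Put $X=(Y,J)$. Its $2$-form $\omega_K+\sqrt{-1}\,\omega_I$ is $G$-invariant, and the square of this form descends to an invariant section of $2K_S$. The action on $S$ is faithful because $\varepsilon\notin G$.
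\end{proof}

The fixed loci in \eqref{lef} do not depend on the complex structure, so we may compute them on $Y$.

\subsection{The four examples}

\begin{lem}\label{smooth}
Examples~\ref{exA}--\ref{exB} satisfy the hypotheses of Proposition~\ref{rotation}, with $\varepsilon$ the complex conjugation of all coordinates.
\end{lem}

\begin{proof}
We first prove smoothness. The last three surfaces are double covers of a smooth cubic or quadric in $\P(W_\C)=\P^3$, so for them it suffices to examine the branch curve.

{\it Example~\ref{exA}.} At a singular point the vectors $(1)$, $(x_i)$, $(x_i^2)$ are dependent, so the $x_i$ take at most two values. As $p_1=0$, the vector $x$ is proportional to a real one. Hence $p_2\ne0$, a contradiction.

{\it Example~\ref{exN}.} Let $\zeta$ be a primitive cube root of unity. Put $x_j=\zeta^ju_1+\zeta^{-j}u_2$ for $j\le3$ and $x_j=\zeta^ju_3+\zeta^{-j}u_4$ for $j\ge4$. Then $p_3=3\sum u_i^3$ and $p_2=6(u_1u_2+u_3u_4)$. A singular point of the curve $p_2=p_3=0$ can be scaled so that
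\[(u_1^2,u_2^2,u_3^2,u_4^2)=(u_2,u_1,u_4,u_3).\]
Then $u_1u_2$ and $u_3u_4$ lie in $\{0,1\}$ and are not both zero. Again $p_2\ne0$.

{\it Example~\ref{exS}.} On the curve $p_1=p_2=p_4=0$, Newton's identities give $f(T):=\prod(T-x_i)=T^5+aT^2+b$ with $(a,b)\ne(0,0)$. At a singular point the vectors $(1)$, $(x_i)$, $(x_i^3)$ are dependent. Hence $f$ has at most three distinct roots, and $\gcd(f,f')$ has degree at least $2$. It divides $5f-Tf'=3aT^2+5b$. So $a\neq0$ and this even quadratic divides $f'=5T^4+2aT$. It then divides the odd part $2aT$, which is absurd.

{\it Example~\ref{exB}.} If $(x_i^3)$ is proportional to $(x_i)$, all nonzero $x_i$ have the same square, and $p_2\ne0$.

After eliminating the linear equations, $Y$ is therefore a smooth complete intersection $F_1=F_2=0$, of degrees $(2,3)$ in $\P^4$ or $(2,4)$ in $\P(1,1,1,1,2)$. It is a $K3$ surface, whose $2$-form is the residue of $\iota_E(dz_0\wedge\dots\wedge dz_4)/F_1F_2$, where the $z_i$ are the coordinates and $E$ is the Euler vector field. The group fixes $F_1$ and $F_2$ and acts on the five coordinates with determinant $1$, so it is symplectic. It is faithful on $\P(W_\C)$, which is spanned by the irreducible image of $Y$, so it is faithful on $Y$. It acts by real matrices, so it commutes with $\varepsilon$. Finally $Y$ has no real points.
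\end{proof}

\begin{lem}\label{twisted}
In Examples~\ref{exN}--\ref{exB}, let $g$ be one of the given transformations of $W$. A point of $Y$ lies in $\Fix(g\varepsilon)$ if and only if it has coordinates $(x,y)$ with
\[g\bar x=x,\qquad \det(g|_W)\,\bar y=y.\]
For such coordinates $g^2x=x$.
\end{lem}

\begin{proof}
We have $x\ne0$ at every point of $Y$. If $g\varepsilon$ multiplies the coordinates by $\lambda$, according to their weights, then $|\lambda|=1$ because $g$ is orthogonal. Rescaling the coordinates by a square root of $\lambda$ makes them invariant. The converse is clear. Conjugating $g\bar x=x$ gives $gx=\bar x$, so $g^2x=x$.
\end{proof}

\section{Mathieu actions of $\fA_6$, $N_{72}$ and $\fS_5$}\label{large}

For these three groups it is enough to look at the elements of order $6$.

\begin{lem}\label{six}
A faithful semi-symplectic action of $G=\fA_6$, $N_{72}$ or $\fS_5$ on an Enriques surface is Mathieu if $L(g)=1$ for every $g$ of order $6$.
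\end{lem}

\begin{proof}
Let $U\subset H^2(S,\C)$ be the orthogonal complement of a $G$-invariant ample class. It is a $9$-dimensional representation defined over $\Q$, with character $\theta=L-3$. By Lemma~\ref{orders} we must show that $\theta=1$ on elements of order $2$ and $4$, and we know that $\theta=0,-1$ on elements of order $3,5$. Hence
\[\dim U^P=3,\ 1,\ 1\qquad\text{for subgroups }P\simeq C_3,\ C_3^2,\ C_5.\]
Let $t$ be an involution. Then $\theta(t)=9-2m$ and $\det(t|_U)=(-1)^m$, where $m$ is the multiplicity of $-1$. If $t$ inverts such a subgroup $P$, it exchanges the eigenspaces of the nontrivial characters of $P$ in pairs. Therefore
\begin{equation}\label{bound}
|\theta(t)|\le\dim U^P.
\end{equation}

Suppose that $t$ is an odd permutation. Then $t$ commutes with one element of order $3$ and inverts another. Up to conjugacy the cases are these:
\[
\begin{array}{c|c|c|c}
G&t&\text{commutes with}&\text{inverts}\\\hline
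\fS_5&(12)&(345)&(123)\\
N_{72}&(12)&(456)&(123)\\
N_{72}&(14)(25)(36)&(123)(456)&(123)(465)
\end{array}
\]
So $t$ is the cube of an element of order $6$, and the hypothesis and Lemma~\ref{orders}(3) give $\theta(t)\equiv1\pmod3$. Also $\theta(t)$ is odd, and $|\theta(t)|\le3$ by \eqref{bound}. Thus $\theta(t)=1$ and $\det(t|_U)=1$. The odd involutions generate $\fS_5$ and $N_{72}$, while $\fA_6$ is perfect. In all three cases, therefore, $G$ acts on $U$ with determinant $1$.

An even involution $t$ is conjugate to $(12)(45)$. It inverts $C_3^2$ if $G=\fA_6$ or $N_{72}$, and a $5$-cycle if $G=\fS_5$. By \eqref{bound}, $\theta(t)=\pm1$. Since $m$ is even, $\theta(t)=1$.

Finally let $g$ have order $4$. As $\theta(g^2)=1$, five eigenvalues of $g$ on $U$ are $\pm1$, and the other four form two pairs $\pm\sqrt{-1}$. The determinant is $1$, so $-1$ has even multiplicity and $\theta(g)\equiv1\pmod4$. Lemma~\ref{orders}(2) now gives $\theta(g)=1$.
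\end{proof}

\begin{prop}\label{three}
The actions of $\fA_6$, $N_{72}$ and $\fS_5$ obtained from Examples~\ref{exA}--\ref{exS} are Mathieu.
\end{prop}

\begin{proof}
By Lemma~\ref{six}, \eqref{lef} and \eqref{nik}, it suffices to show that $\Fix(g\varepsilon)$ is empty for each $g$ of order $6$. The group $\fA_6$ has no such element. In the other two cases, suppose that $(x,y)$ is a fixed point, normalized as in Lemma~\ref{twisted}.

In $N_{72}$, either $g$ is a $6$-cycle or it is conjugate to $(12)(456)$. The square of a $6$-cycle has orbits $\{1,2,3\}$ and $\{4,5,6\}$, so it fixes no nonzero vector of $W_\C$. For $g=(12)(456)$, the coordinate $y$ is imaginary and
\[x=(z,\bar z,r,0,0,0),\qquad r=-z-\bar z.\]
From $0=p_3=3|z|^2r$ we get $r=0$. All coordinates are now imaginary, which contradicts $y^2+p_2=0$.

In $\fS_5$ we may take $g=(12)(345)$. Then $y$ is imaginary and $x=(z,\bar z,r,r,r)$ with $r$ real. Up to a real factor, $p_1=p_2=0$ gives $r=-2$ and $z=3\pm\sqrt{-15}$. Then $p_4=-1008+48=-960$. So $y^2=960$, a contradiction.
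\end{proof}

\section{Mathieu actions of the two remaining groups}\label{small}

We now work with Example~\ref{exB}. The sign changes of $x_1,x_2,x_3$ and the permutation $(123)$ generate a group $C_2\times\fA_4$, which does not contain $-1$. Its involutions are diagonal, and it has no element of order $4$. Next put
\[\gamma(x)=(-x_2,x_1,x_4,x_3),\qquad \tau(x)=(x_1,-x_2,x_3,-x_4).\]
We have $\gamma^2(x)=(-x_1,-x_2,x_3,x_4)$ and $\tau\gamma=-\gamma\tau$. So $\tau$ and $\gamma$ generate $C_2\times C_4$ modulo $\pm1$. Its involutions $\gamma^2,\tau,\gamma^2\tau$ are diagonal. Its elements of order $4$ are $\gamma^{\pm1}$ and $(\gamma\tau)^{\pm1}$, and $\gamma\tau$ is conjugate to $\gamma$ by $(13)(24)$.

\begin{prop}\label{two}
The resulting actions of $C_2\times\fA_4$ and $C_2\times C_4$ are Mathieu.
\end{prop}

\begin{proof}
By Lemma~\ref{orders} it suffices to show that $L=4$ for the diagonal involutions and for $\gamma$. We use \eqref{lef}, \eqref{nik} and Lemma~\ref{twisted}.

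Let $g\ne\pm1$ be diagonal. If $g\bar x=x\ne0$, each $x_i$ is real or imaginary, so $p_4>0$ and the two solutions of $y^2=p_4$ are real. If $\det g=-1$, it follows that $\Fix(g\varepsilon)$ is empty. If $\det g=1$, then $\Fix(g\varepsilon)$ is an unramified double cover of the real quadric $a^2+b^2=c^2+d^2$ in $\P^3(\R)$, which is a torus. In both cases $L(g)=(8+0)/2=4$.

On $\Fix(\gamma\varepsilon)$ we have $x=(0,0,z,\bar z)$, and $y$ is imaginary since $\det\gamma=-1$. Up to a real factor, $p_2=0$ gives $z=1\pm\sqrt{-1}$. Then $y^2=p_4=-8$, and both solutions are imaginary. So there are four fixed points, and $L(\gamma)=(4+4)/2=4$.
\end{proof}

\section{Finite groups of order dividing $360$}\label{groups}

\begin{dfn}
A finite group $G$ is {\it admissible} if
\begin{itemize}
\item $|G|$ divides $360$ and every element has order at most $6$;
\item $G$ contains none of $C_2\times C_6$, $C_3\times C_6$ and $Q_8$; and
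\item $G\not\simeq Q_{12}$.
\end{itemize}
\end{dfn}

We use the classical fact that $\fA_5$ and $\fA_6$ are the only non-abelian simple groups of order dividing $360$ (see \cite{At}).

\begin{prop}\label{admissible}
An admissible group $G$ embeds into $\fA_6$, $N_{72}$, $\fS_5$, $C_2\times\fA_4$ or $C_2\times C_4$.
\end{prop}

\begin{proof}
{\bf Case 1: $5$ divides $|G|$.} An element of order $5$ commutes with no element of order $2$ or $3$, so it generates its own centralizer. Let $N$ be a minimal normal subgroup. It is not a $2$-group or a $3$-group, since $\GL_3(\F_2)$ and $\GL_2(\F_3)$ have order prime to $5$. So $N\simeq C_5$, $\fA_5$ or $\fA_6$. In the first case $N$ is its own centralizer, and $G\subset C_5\rtimes\Aut(C_5)\subset\fS_5$. In the second, $N$ has trivial centralizer, and $G\subset\Aut(\fA_5)=\fS_5$. In the third, $G=N$.

From now on $|G|$ divides $72$. Let $P$ be a Sylow $3$-subgroup and $Q$ a Sylow $2$-subgroup. Since $C_{12}$ and $C_2\times C_6$ are excluded,
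\begin{equation}\label{four}
\text{no element of order $3$ has centralizer of order divisible by $4$.}
\end{equation}

\noindent{\bf Case 2: $P$ is not normal.} Then $G$ permutes the four conjugates of $P$ transitively, and $P$ fixes only one of them. The image in $\fS_4$ thus has order divisible by $12$, and the kernel $N$ has order dividing $6$. If $3$ divided $|N|$, the unique subgroup of order $3$ in $N$ would be normal in $G$. It would lie in all four Sylow $3$-subgroups, which are abelian. Its centralizer would then have four Sylow $3$-subgroups, contrary to \eqref{four}.

If $N=1$, then $G\subset\fS_4\subset\fS_5$. Otherwise $N$ is central of order $2$ and $G/N\simeq\fA_4$. Then $Q$ is normal, and $P$ permutes the three nontrivial cosets of $N$ in $Q$ cyclically. So the six elements of $Q\setminus N$ have the same order. As $Q\not\simeq Q_8$, we get $Q\simeq C_2^3$, whence $Q=N\times[Q,P]$ and $G\simeq C_2\times\fA_4$.

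\smallskip
\noindent{\bf Case 3: $G=P\rtimes Q$.} If $P=1$, then $G$ has order dividing $8$ and is neither $C_8$ nor $Q_8$. So it embeds into $C_2^3\subset C_2\times\fA_4$, into $D_8\subset\fS_5$, or into $C_2\times C_4$.

If $P\simeq C_3$, the kernel of $Q\to\Aut(P)$ has order at most $2$ by \eqref{four}. So $G$ is $C_3$, $C_6$, $\fS_3$, $C_2\times\fS_3$ or $Q_{12}$. The last is excluded and the others lie in $\fS_5$.

If $P\simeq C_3^2$, then $Q$ embeds into $\Aut(P)=\GL_2(\F_3)$, because $G$ contains no $C_3\times C_6$. A Sylow $2$-subgroup of $\GL_2(\F_3)$ is semidihedral of order $16$. Its maximal subgroups are $C_8$, $Q_8$ and $D_8$, and we may take the last to be the group of monomial matrices. So $Q$ is conjugate into this $D_8$, or is a proper subgroup of $C_8$ or $Q_8$. In the latter case $Q$ is generated by $\pm1$ or by a matrix with characteristic polynomial $T^2+1$, and is again conjugate into $D_8$. Hence $G\subset C_3^2\rtimes D_8=N_{72}$.
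\end{proof}

\section{Proof of the main theorems}\label{proofs}

Admissibility will follow from one lemma on characters and one on fixed points.

\begin{lem}\label{characters}
Suppose that $G$ has a small Mathieu representation $V$ and no element of order $8$ or $11$. Then $|G|$ divides $360$, and $G$ contains neither $C_3\times C_6$ nor $C_2\times C_6$.
\end{lem}

\begin{proof}
Only the primes $p=2,3,5$ can divide $|G|$. On the nontrivial elements of a Sylow $p$-subgroup $P$, the character has the constant value $m=4,3,2$ respectively. Since $\dim V^P=m+(12-m)/|P|$, the order of $P$ divides $8,9,10$ respectively.

For $C_3\times C_6$, the multiplicity in $V$ of the trivial character would be $(12+4+8\cdot3+8\cdot1)/18=8/3$. For $C_2\times C_6$, the multiplicity of a linear character of order $3$ would be $(12+3\cdot4-3-3\cdot1)/12=3/2$. Neither is an integer.
\end{proof}

Each of $Q_8$ and $Q_{12}$ has two non-commuting elements of order $4$ with the same square. The next lemma therefore excludes both.

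\begin{lem}\label{quaternion}
Suppose that $G$ has a Mathieu action, or that $G\subset\fS_6$. Then any two elements $g,h\in G$ of order $4$ with $g^2=h^2$ commute.
\end{lem}

\begin{proof}
Put $t=g^2$. In $\fS_6$ we may assume that $t=(13)(24)$. Its square roots are $(1234)^{\pm1}$ and $(1234)^{\pm1}(56)$, and they commute.

For a Mathieu action, $L(g)=4$ means that $\Fix(g\varepsilon)$ has four points. By \eqref{nik} and \eqref{incl}, and by the same argument for $h$,
\[\Fix(g)\sqcup\Fix(g\varepsilon)=\Fix(t)=\Fix(h)\sqcup\Fix(h\varepsilon).\]
Take $q\in\Fix(g\varepsilon)$. The symplectic involution $t$ acts on $T_qX$ as $-1$. So the differential of $g\varepsilon$ at $q$ has square $-1$ and determinant $-1$, and is a scalar $\pm\sqrt{-1}$. The stabilizer of $q$ in $G\times\langle\varepsilon\rangle$ acts faithfully on $T_qX$, so $g\varepsilon$ is central in it. This stabilizer contains $h$ or $h\varepsilon$. Hence $gh=hg$.
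\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{main2}]
Each of (1), (2) and (4) implies that $G$ is admissible, as follows.

Under (1), this is contained in Lemmas~\ref{orders}, \ref{characters} and \ref{quaternion}.

Under (2), $|G|$ divides $360$ and all elements have order at most $6$. An element of order $6$ in $\fS_6$ generates its own centralizer, which excludes $C_2\times C_6$ and $C_3\times C_6$. Lemma~\ref{quaternion} excludes $Q_8$ and $Q_{12}$.

Under (4), $G$ contains neither $C_8$ nor $Q_8$, since $\fS_6$ does not. It contains no $C_{11}$, whose invariants in $V$ would have dimension $(12+10)/11=2$. So Lemma~\ref{characters} applies, and $G\not\simeq Q_{12}$ by assumption.

By Proposition~\ref{admissible}, each of (1), (2) and (4) therefore implies (3). Conversely, assume (3). Propositions~\ref{three} and \ref{two} give (1), since a Mathieu action restricts to a Mathieu action of any subgroup. The five groups have orders $360,72,120,24,8$ and lie in $\fS_6$, the last two inside $\fS_2\times\fS_4$. This gives (2). For (4), take $V=H^*(S,\Q)$ for a Mathieu action. Its invariants contain $H^0$, $H^4$ and an ample class, so $\dim V^G\ge3$. The other two requirements of (4) follow from (2) and Lemma~\ref{quaternion}.
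\end{proof}

\end{document}
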